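\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\SL}{\mathrm{SL}}

\title{The arc index and the braid index under ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the arc index and the braid index are monotone under ribbon concordance of knots. We prove that both are monotone, for arbitrary knots, under every smooth ribbon concordance supported in a rational tangle. For arbitrary smooth ribbon concordances, we prove that the maximal Thurston--Bennequin number cannot increase if the smaller knot has a Legendrian representative whose contact homology algebra has a finite dimensional representation. In the topological category we answer the question negatively: both indices can drop by any amount. The general smooth case remains open.
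\end{abstract}

\maketitle

\section{Introduction}

Let $J$ and $K$ be knots in $S^3$. A \textbf{ribbon concordance} from $J$ to $K$ is a smooth annulus in $S^3\times[0,1]$, running from $J\times\{0\}$ to $K\times\{1\}$, on which the height is a Morse function without local maxima. When one exists we write $J\le K$. Gordon \cite{Go} introduced this relation and Agol \cite{Ag} proved that it is a partial order.

A basic question about this order is which measures of complexity it respects. Zemke \cite{Ze} showed that $J\le K$ implies $g(J)\le g(K)$ for the Seifert genus. Levine and Zemke \cite{LZ} proved the corresponding statement for the crossing number when $J$ is alternating, and Agol and Ren \cite{AR} proved it for the simplicial volume when $K$ is fibered. We consider the arc index $\alpha$ and the braid index $b$, and ask whether
\begin{equation}\label{question}
J\le K\quad\Longrightarrow\quad \alpha(J)\le\alpha(K)\ \text{ and }\ b(J)\le b(K).
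\end{equation}
We do not settle (\ref{question}) in full. We prove it under a hypothesis on the concordance alone, we prove its first half under a hypothesis on $J$ alone, and we disprove its analog in the topological category.

We approach the question through Legendrian knots. By Dynnikov and Prasolov \cite{DP}, the two indices are determined by the maximal Thurston--Bennequin number $\TB$ and the maximal self-linking number $\SL$ of a knot and its mirror image. So it suffices to show that $\TB$ and $\SL$ do not increase along a ribbon concordance. Our first result says that a normal ruling at the lower end bounds $\TB$ at the upper end, although the concordance is only smooth.

\begin{thm}[see Theorem \ref{ruled} and Corollary \ref{reps}]\label{introA}
Let $L\le L'$ be oriented links, and suppose that $L$ has a Legendrian representative with an ungraded normal ruling. Then $\TB(L')\le\TB(L)$. If $L$ is a knot, it is enough that the Chekanov--Eliashberg algebra of some Legendrian representative has an ungraded finite dimensional representation over $\Z/2$.
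\end{thm}

\begin{cor}[see Corollary \ref{arccor}]\label{introB}
Suppose that $J$ and its mirror image both satisfy the hypothesis of Theorem \ref{introA}. Then $J\le K$ implies $\alpha(J)\le\alpha(K)$. This applies to all adequate knots and all torus knots.
\end{cor}

The closest earlier results are the injectivity of the maps that a ribbon concordance induces on Khovanov homology \cite{LZ} and on $\mathfrak{sl}_N$ homology \cite{CGL,Kan}. Together with Ng's bound \cite{Ng}, the former gives $\TB(K)\le\TB(J)$ whenever that bound is sharp for $J$, for example when $J$ is alternating. Together with Wu's bound \cite{Wu}, the latter gives $b(J)\le b(K)$ whenever the Morton--Franks--Williams inequality is sharp for $J$; see Proposition \ref{MFW}. Theorem \ref{introA} reaches knots for which the usual bounds fail. For instance, neither the Khovanov bound nor the Kauffman bound is sharp for the mirror image of the torus knot $T_{3,5}$ \cite{Ng}, and yet $T_{3,5}\le K$ forces $\alpha(K)\ge 8$.

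Some knots do not satisfy the hypothesis of Theorem \ref{introA} \cite{Si}. We can treat every knot when the concordance is local, because the part of the knot away from the concordance may then be exchanged for one that makes the bounds sharp. Say that a ribbon concordance from $J$ to $K$ is \textbf{supported in a rational tangle} if there is a ball $B$ such that $J\cap B$ is a rational two-string tangle and the concordance is a product over a neighborhood of the closure of $S^3\setminus B$. For example, $B$ can be a regular neighborhood of any arc joining two points of $J$. There is no restriction on the number or position of the births and bands inside $B$.

\begin{thm}[see Theorem \ref{local}]\label{introC}
Let $J$ be any knot. If there is a ribbon concordance from $J$ to $K$ supported in a rational tangle, then $\TB(K)\le\TB(J)$ and $\SL(K)\le\SL(J)$. Consequently $\alpha(J)\le\alpha(K)$ and $b(J)\le b(K)$.
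\end{thm}

The topological counterpart of a ribbon concordance is a \textbf{homotopy ribbon concordance} \cite{FP}. This is a locally flat concordance from $J$ to $K$ such that the group of $J$ injects into the fundamental group of its complement and the group of $K$ surjects onto it. A related order is \textbf{$1$-domination} \cite{BBRW}: $K$ $1$-dominates $J$ if there is a proper degree one map from the exterior of $K$ to that of $J$. The braid index is monotone under epimorphisms between two-bridge knot groups \cite{ST}. In general, however, the analog of (\ref{question}) fails for both relations.

\begin{thm}[see Theorem \ref{top}]\label{introD}
For every $M>0$ the following hold.
\begin{enumerate}
\item There is a homotopy ribbon concordance from a twist knot $J$ to a knot $K$ with $\alpha(J)\ge\alpha(K)+M$ and $b(J)\ge b(K)+M$.
\item There is a knot $K$ that $1$-dominates a twist knot $J$ with $\alpha(J)\ge M\alpha(K)$ and $b(J)\ge Mb(K)$.
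\end{enumerate}
\end{thm}

Twist knots satisfy (\ref{question}), by Corollary \ref{introB} and Remark \ref{sharpMFW}. So for these knots monotonicity holds in the smooth category and fails in the topological one.

\textbf{Outline.} Section \ref{leg} reviews Legendrian links and normal rulings. Section \ref{rib} collects the facts about ribbon concordance that we need. In Section \ref{main} we prove the theorems above.

\section{Legendrian links and normal rulings}\label{leg}

\subsection{Classical invariants}

All links are oriented. We work in $(\R^3,\ker(dz-y\,dx))$, viewed as the complement of a point in the standard contact $S^3$, and we draw Legendrian links by generic fronts. A crossing of a front is positive exactly when its two strands point in the same $x$-direction. Writing $w$ for the writhe, we have
\begin{equation}\label{classical}
\tb=w-\tfrac12\#\{\text{cusps}\},\qquad \slk=w-\#\{\text{downward cusps}\}.
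\end{equation}
Here $\slk=\tb-r$ is the self-linking number of the transverse push-off, and $r$ is the rotation number.

Let $\TB(L)$ and $\SL(L)$ be the maxima of $\tb$ and $\slk$ over the Legendrian representatives of $L$. By \cite{Be}, $\SL(L)$ is also the maximum of $w-n$ over the braids with closure $L$, where $n$ is the number of strands. Reversing the orientation of every component changes the sign of $r$ and preserves $\SL$, so $\TB(L)\le\SL(L)$. Denote the mirror image of $K$ by $\overline K$.

\begin{thm}[{\cite{DP}; see also \cite{LM}}]\label{DPthm}
For every knot $K$,
\[
\alpha(K)=-\TB(K)-\TB(\overline K),\qquad 2b(K)=-\SL(K)-\SL(\overline K).
\]
In particular $2b(K)\le\alpha(K)$.
\end{thm}

\subsection{Normal rulings}

A \textbf{normal ruling} of a front is a decomposition of it into pairs of paths. The two paths of a pair run from a common left cusp to a common right cusp, are monotone in $x$, and do not meet in between. Paths from different pairs meet only at crossings. At a crossing they either pass through each other or both turn a corner, and in the second case the crossing is a \textbf{switch}. Near a switch, the two vertical intervals spanned by the two pairs must be disjoint or nested.

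A normal ruling is \textbf{oriented} if paired strands always point in opposite $x$-directions. When this is not required, we call the ruling \textbf{ungraded}. Set
\[
R_\Lambda(z)=\sum z^{\#\{\text{switches}\}-\#\{\text{right cusps}\}},
\]
where the sum is over the oriented normal rulings of $\Lambda$.

We normalize the HOMFLY-PT polynomial by
\begin{equation}\label{skein}
v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(\emptyset)=1,
\end{equation}
and by the rule that a split unknot contributes the factor $\delta=(v^{-1}-v)/z$. Let $e(L)$ be the lowest exponent of $v$ in $P(L)$.

\begin{thm}[\cite{Rut}]\label{Rutherford}
If $\Lambda$ represents $L$, then $\tb(\Lambda)\le e(L)$, and the coefficient of $v^{\tb(\Lambda)}$ in $P(L)$ is $R_\Lambda(z)$.
\end{thm}

The \textbf{$n$-copy} of a Legendrian knot $\Lambda$ consists of $n$ nearby translates of $\Lambda$ in the $z$-direction. Let $S_n(\Lambda)$ be the $n$-copy with one positive full twist inserted. We use the Chekanov--Eliashberg algebra only through the next result.

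\begin{thm}[{\cite[Theorem 1.1]{NR}}]\label{NRthm}
The Chekanov--Eliashberg algebra of a Legendrian knot $\Lambda$, with one base point and coefficients in $\Z/2$, has an ungraded representation of dimension $n$ if and only if $S_n(\Lambda)$ has an ungraded normal ruling.
\end{thm}

\section{Ribbon concordance of links}\label{rib}

\subsection{Elementary properties}\label{elem}

A ribbon concordance between links is a union of disjoint annuli, one for each component, without local maxima. Suppose that $L\le L'$.
\begin{itemize}
\item The relation persists on passing to mirror images, to corresponding sublinks, or to other corresponding orientations.
\item Corresponding pairs of components have equal linking numbers.
\item Replace corresponding components by the same number of parallel copies, with the same framing coefficient. The resulting links are again related by $\le$.
\end{itemize}
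For the last statement, extend the framing over the annulus and take small push-offs. They are $C^2$-close to the annulus, so they have no local maxima. The framing coefficient is a linking number, so it is the same at both ends.

\subsection{The Morton--Franks--Williams bound}

The inequality $\SL(L)\le e(L)$ of \cite{FW,Mo} remains true with its two sides evaluated at different ends of a ribbon concordance. This is a direct combination of two known results.

\begin{prop}\label{MFW}
If $L\le L'$, then $\SL(L')\le e(L)$.
\end{prop}

\begin{proof}
Let $H_N$ be the $\mathfrak{sl}_N$ link homology of \cite{KR}, graded so that its Euler characteristic is $P$ evaluated at $v=q^N$ and $z=q^{-1}-q$. We need two facts.
\begin{enumerate}
\item A ribbon concordance of links induces an injection $H_N(L)\to H_N(L')$ that preserves the $q$-degree \cite{CGL}; see also \cite{Kan}.
\item If $L'$ is the closure of a braid with $n$ strands and writhe $w$, there is a constant $C$, independent of $N$, such that $H_N(L')$ vanishes in $q$-degrees below $N(w-n)-C$ \cite{Wu}.
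\end{enumerate}
Write $P(L)=\sum_k v^kp_k(z)$, and let $d$ be the order of $p_{e(L)}(q^{-1}-q)$ as a Laurent series in $q$. For large $N$, the Euler characteristic of $H_N(L)$ has a nonzero term of degree $Ne(L)+d$. By (1) and (2), we get $Ne(L)+d\ge N(w-n)-C$. Letting $N\to\infty$ gives $w-n\le e(L)$.
\end{proof}

\begin{rmk}\label{sharpMFW}
Applying the proposition to $J\le K$ and to $\overline J\le\overline K$ shows that $2b(K)$ is at least the $v$-span of $P(J)$. Hence $b(J)\le b(K)$ if this span equals $2b(J)$, as it does for two-bridge knots \cite{Mu}.
\end{rmk}

\section{Main results}\label{main}

In Section \ref{double} we turn an ungraded ruling of a link into an oriented ruling of its antiparallel double, and in Section \ref{tbsec} we deduce Theorem \ref{introA}. Section \ref{position} puts a sphere meeting a Legendrian knot in four points into a standard position. Section \ref{rational} constructs Legendrian rational tangles for which our bounds are sharp. Together these give Theorem \ref{introC} in Section \ref{mono}. The examples of Theorem \ref{introD} are in Section \ref{counter}.

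\subsection{Rulings of the double}\label{double}

Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ be a Legendrian link. For $S\subset\{1,\dots,m\}$, write $\Lambda_S$ for the corresponding sublink. The \textbf{double} $D(\Lambda)$ is the union of $\Lambda$ and a small $z$-translate of $\Lambda$ with the opposite orientation. It satisfies $\tb(D(\Lambda))=0$.

Each singular point of the front of $\Lambda$ becomes a \textbf{cluster} in the front of $D(\Lambda)$. A cusp becomes two cusps and one crossing. A crossing becomes four crossings. If we number the four strands from the top and write $\sigma_j$ for a crossing between positions $j$ and $j+1$, these four crossings read $\sigma_2\sigma_1\sigma_3\sigma_2$ after a small perturbation.

Call a ruling of $D(\Lambda)$ \textbf{thin along $\Lambda_i$} if, outside the clusters, every strand of $\Lambda_i$ is paired with its own translate. The next two lemmas are in the spirit of the analysis of rulings of satellites in \cite{NR}.

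\begin{lem}\label{thin}
The oriented rulings of $D(\Lambda)$ that are thin along $\Lambda_i$ for all $i\notin S$ correspond bijectively to the oriented rulings of $D(\Lambda_S)$. The bijection preserves the number of switches minus the number of right cusps.
\end{lem}

\begin{proof}
Consider a ruling that is thin along $\Lambda_i$. At each cusp of $\Lambda_i$, thinness forces the crossing of the cluster to be a switch. The number of these switches equals the number of right cusps of $D(\Lambda_i)$.

We claim that a crossing cluster involving $\Lambda_i$ contains no switch. By symmetry, assume that positions $1,2$ are paired on its left and positions $3,4$ are paired on its right.

Suppose first that the paths entering at positions $3,4$ are not paired with each other. Then the paths entering at $1,2$ must leave at $3,4$, and to do so they must pass through all four crossings.

Suppose instead that they are paired. The first $\sigma_2$ is not a switch, since otherwise two paired paths would meet at $\sigma_1$. The two pairs are then interlaced, so $\sigma_1$ is not a switch. Reading from the right gives the same conclusion for the last $\sigma_2$ and for $\sigma_3$. This proves the claim.

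Thus the ruling is uniquely determined on $D(\Lambda_i)$, and no path passes between $D(\Lambda_i)$ and the rest of the front. Deleting $D(\Lambda_i)$ leaves an oriented ruling. Conversely, the pairs just described can be added to any oriented ruling of the rest. Their switches join disjoint pairs, and they do not affect the condition at any other switch.
\end{proof}

\begin{lem}\label{thick}
If $\Lambda$ has an ungraded normal ruling $\rho$, then $D(\Lambda)$ has an oriented normal ruling that is thin along no component.
\end{lem}

\begin{proof}
Outside the clusters, use the following rule. If $\rho$ pairs the strands $s$ and $s'$, pair each of the two copies of $s$ with the copy of $s'$ that points in the opposite direction. This pairing extends without switches over the cusp clusters and over the clusters of those crossings that are not switches of $\rho$.

In the cluster of a switch of $\rho$, put switches at the two crossings whose strands point in the same direction. These are $\sigma_1$ and $\sigma_3$ if the original crossing is positive, and the two letters $\sigma_2$ if it is negative. In both cases the two paths entering at positions $1,2$ also leave at positions $1,2$, and the $x$-direction of the orientation is constant along each path. So the rule holds again on the right of the cluster, and paired paths do not meet.

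Each new switch involves one path that entered at position $1$ or $2$ and one that entered at position $3$ or $4$. These two paths have not crossed each other in the cluster, and their partners are close to the partners prescribed by $\rho$. Hence the two intervals are disjoint or nested, as they are for $\rho$. Finally, no strand is paired with its own translate.
\end{proof}

\subsection{The Thurston--Bennequin inequality}\label{tbsec}

The use of antiparallel doubles to bound $\tb$ by the HOMFLY-PT polynomial goes back to Rudolph \cite{Ru1,Ru2}. Let $L$ have $m$ components and let $f\in\Z^m$. We write $D(L,f)$ for the oriented boundary of $m$ thin annuli around the components of $L$, with framing coefficients $f_1,\dots,f_m$. If $\Lambda$ represents $L$ and $f_i=\tb(\Lambda_i)$, then $D(\Lambda)$ represents $D(L,f)$. Define
\[
Q(L,f)=\sum_{S\subset\{1,\dots,m\}}(-1)^{m-|S|}\,P\big(D(L_S,f|_S)\big).
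\]

\begin{lem}\label{framing}
Increasing one $f_i$ by $1$ multiplies $Q(L,f)$ by $v^{-2}$.
\end{lem}

\begin{proof}
Fix $S$ with $i\notin S$. Let $D$ and $D'$ be the doubles of $L_{S\cup\{i\}}$ before and after the increase, and let $D^\circ$ be the double of $L_S$. The link $D'$ has two more negative crossings than $D$. Changing one of them gives $D$. Smoothing it cuts the $i$th annulus into a disk, and so gives $D^\circ$ together with a split unknot. By (\ref{skein}),
\[
v^{-1}P(D)-vP(D')=(v^{-1}-v)P(D^\circ).
\]
Equivalently, $P(D')-P(D^\circ)=v^{-2}\big(P(D)-P(D^\circ)\big)$. Now sum over $S$ with signs.
\end{proof}

\begin{thm}\label{ruled}
Let $L\le L'$, and let $\Lambda$ be a Legendrian representative of $L$ with an ungraded normal ruling. Then $\tb(\Lambda')\le\tb(\Lambda)$ for every Legendrian representative $\Lambda'$ of $L'$.
\end{thm}

\begin{proof}
Put $t_i=\tb(\Lambda_i)$ and $f_i=\tb(\Lambda'_i)$. By Theorem \ref{Rutherford}, the coefficient of $v^0$ in $Q(L,t)$ is
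\[
\sum_S(-1)^{m-|S|}R_{D(\Lambda_S)}(z).
\]
By Lemma \ref{thin} and inclusion--exclusion, this is a sum of powers of $z$, with one term for each oriented ruling of $D(\Lambda)$ that is thin along no component. It is nonzero by Lemma \ref{thick}.

For every nonempty $S$ we have $D(L_S,f|_S)\le D(L'_S,f|_S)$. The larger link has the Legendrian representative $D(\Lambda'_S)$ with $\tb=0$. Proposition \ref{MFW} therefore gives $e\big(D(L_S,f|_S)\big)\ge0$. Hence $Q(L,f)$ contains no negative power of $v$. On the other hand, Lemma \ref{framing} gives
\[
Q(L,f)=v^{-2\sum(f_i-t_i)}\,Q(L,t).
\]
It follows that $\sum f_i\le\sum t_i$. Since $L$ and $L'$ have the same linking numbers, $\tb(\Lambda')\le\tb(\Lambda)$.
\end{proof}

\begin{cor}\label{reps}
Let $J\le K$ be knots. If the Chekanov--Eliashberg algebra of a Legendrian representative $\Lambda$ of $J$ has an ungraded representation of some dimension $n\ge1$ over $\Z/2$, then $\TB(K)\le\tb(\Lambda)$.
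\end{cor}

\begin{proof}
Let $t=\tb(\Lambda)$. By Theorem \ref{NRthm}, the link $S_n(\Lambda)$ has a normal ruling. It consists of $n$ parallel copies of $J$ with framing $t+1$, and its Thurston--Bennequin number is $n^2t+n(n-1)$.

If $\TB(K)>t$, stabilization gives a representative of $K$ with $\tb=t+1$. Its $n$-copy consists of $n$ parallel copies of $K$ with framing $t+1$, and has $\tb=n^2(t+1)>n^2t+n(n-1)$. This contradicts Theorem \ref{ruled}.
\end{proof}

\begin{cor}\label{arccor}
If $J$ and $\overline J$ each satisfy the hypothesis of Theorem \ref{ruled} or of Corollary \ref{reps}, then $J\le K$ implies $\alpha(J)\le\alpha(K)$. This holds when $J$ is adequate or a torus knot.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{DPthm}. Every $+$adequate link has a front with a normal ruling \cite{Kal}. This covers adequate knots, including the knots $T_{2,\pm q}$, and positive torus knots. For $q>p\ge3$, the knot $T_{p,-q}$ has a Legendrian representative whose algebra has an ungraded two-dimensional representation \cite{Si}.
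\end{proof}

\subsection{Legendrian tangles}\label{position}

The vector field $X=x\partial_x+y\partial_y+2z\partial_z$ is contact. The four rays
\[
\rho_j=\{(x,-2jx,-jx^2):x>0\},\qquad j=1,2,3,4,
\]
are Legendrian flow lines of $X$.

\begin{defn}
A \textbf{Legendrian tangle} is a properly embedded Legendrian $1$-manifold in $\R^3$ that equals $\rho_1\cup\dots\cup\rho_4$ outside a compact set. Its front has four ends on the right, numbered from the top. A \textbf{closure} is a front $c$ with four ends on the left. We write $Tc$ for the link obtained by attaching $c$ to a tangle $T$.
\end{defn}

Any front with four ends on the right extends to a Legendrian tangle. The backward flow of $X$ preserves the rays and shrinks the rest of a tangle toward the origin. For an oriented tangle we define $\tb$ and $\slk$ by (\ref{classical}). Its \textbf{pattern} is the list of the directions of its four ends, with $+$ for rightward and $-$ for leftward.

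The next lemma adapts the use of convex spheres for connected sums in \cite{EH}.

\begin{lem}\label{standard}
Let $B\subset S^3$ be a ball whose boundary meets a knot $K$ transversely in four points, and let $\Lambda$ be a Legendrian representative of $K$. After applying an orientation preserving diffeomorphism of $S^3$ to $K$ and $B$, we may assume the following.
\begin{enumerate}
\item $K$ is a Legendrian knot in $\R^3$ with the same $\tb$ and $\slk$ as $\Lambda$.
\item $B\subset\R^3$ contains the origin, and $\partial B$ is transverse to $X$.
\item Near $\partial B$ the knot agrees with the four rays, and has pattern $(-,-,+,+)$ or $(-,+,-,+)$.
\item $K\setminus B$ is disjoint from the $y$-axis.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $K=\Lambda$, and perturb $\Sigma=\partial B$ to be convex \cite{Gi}. By tightness its dividing set $\Gamma$ is a single circle. The characteristic foliation is directed by a vector field that expands area on one side of $\Gamma$ and contracts it on the other. So almost every point of $\Sigma$ lies on a leaf that crosses $\Gamma$, necessarily once. After a small Legendrian isotopy, the four points of $K\cap\Sigma$ lie on four different leaves of this kind. Slide $\Gamma$ along the leaves until it contains the four points. It still divides the foliation.

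The unit sphere $\Sigma_1$ is transverse to $X$. Its dividing circle $\Gamma_1=\Sigma_1\cap\{2z=xy\}$ meets $\rho_1,\dots,\rho_4$ in cyclic order. Choose an orientation preserving diffeomorphism $\Sigma\to\Sigma_1$ that matches the dividing circles, the positive regions and the sets of four points. We may choose which point goes to $\rho_1$. As two of the points are entrances to $B$ and two are exits, we can arrange one of the two patterns in (3).

Giroux's flexibility theorem \cite{Gi,Ho} gives an isotopy of $\Sigma_1$, fixed on $\Gamma_1$ and through spheres transverse to $X$, after which our diffeomorphism preserves the characteristic foliations. The diffeomorphism then extends to a contactomorphism between neighborhoods of the spheres. By the uniqueness of tight contact structures on a ball \cite{El}, it extends to a coorientation preserving contactomorphism of $S^3$. Apply it to $K$ and $B$. This does not change $\tb$ or $\slk$, and it gives (2).

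The characteristic foliation is nonsingular at each of the four points. So each has a Darboux chart in which $\partial B$ is $\{x=0\}$. In this chart the knot and the ray are $1$-jets of two functions of $x$ that agree to first order at $0$. Interpolating with a cutoff function gives a small Legendrian isotopy, through arcs transverse to $\partial B$, that achieves (3). A last perturbation outside $B$ makes $K$ avoid the $y$-axis and the point at infinity.
\end{proof}

In this position $K\cap B$ extends to a Legendrian tangle $T'$. Any Legendrian tangle $T$ with the same pattern can be shrunk by the flow of $X$ and substituted for $T'$. Shrink $T'$ as well. By (4), the old and new fronts then differ only in a small disk, where they are the fronts of $T'$ and $T$. Hence the substitution changes the classical invariants by
\begin{equation}\label{change}
\tb(T)-\tb(T')\qquad\text{and}\qquad\slk(T)-\slk(T').
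\end{equation}

\subsection{Rational tangles}\label{rational}

We build fronts from left to right. As before, $\sigma_j$ is a crossing between positions $j$ and $j+1$. We draw its smooth inverse $\sigma_j^{-1}$ by the following front $Z_j$. First create a left cusp just below position $j+1$. Then cross positions $j+1$ and $j+2$. Finally join positions $j$ and $j+1$ by a right cusp. The strand entering $Z_j$ at position $j$ carries both cusps and passes behind the other strand.

Let $T_0$ consist of two left cusps with pairing $(12)(34)$, and let $T_\infty$ consist of two nested left cusps with pairing $(14)(23)$. Rational tangles are classified up to isotopy relative to the boundary by a fraction $r\in\Q\cup\{\infty\}$ \cite{Co}. We normalize it so that $T_0$ and $T_\infty$ have fractions $0$ and $\infty$, and so that appending a crossing acts by
\begin{equation}\label{action}
\sigma_2:\ r\mapsto r+1,\qquad\qquad \sigma_1:\ \frac1r\mapsto\frac1r-1.
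\end{equation}

The next two lemmas are relative versions of the sharpness results of \cite{Ng} and \cite{Mu} for two-bridge links.

\begin{lem}\label{tbtangle}
Every rational tangle has a Legendrian representative $T$ and a closure $c$ such that $Tc$ has an ungraded normal ruling.
\end{lem}

\begin{proof}
By (\ref{action}) and the Euclidean algorithm, every rational $r\ge0$ is obtained from $T_0$ by a word in $\sigma_2$ and $Z_1$. Likewise, $\infty$ and every $r<0$ are obtained from $T_\infty$ by a word in $\sigma_1$ and $Z_2$. Make every crossing a switch. We check that the initial pairing persists.

A letter $\sigma_j$ occurs only when positions $j$ and $j+1$ belong to different pairs. These pairs are disjoint or nested, so the switch is allowed. A letter $Z_j$ occurs only when positions $j$ and $j+1$ are paired. That pair ends at the right cusp, and it touches the disjoint pair from the left cusp at the switch. The new pair takes its place.

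Let $c$ consist of two right cusps that realize the same pairing.
\end{proof}

\begin{lem}\label{sltangle}
Every oriented rational tangle with pattern $(-,-,+,+)$ or $(-,+,-,+)$ has a Legendrian representative $T$ and a compatibly oriented closure $c$ such that $\slk(Tc)=e(Tc)$.
\end{lem}

\begin{proof}
We first treat the pattern $(-,-,+,+)$. Ends $1$ and $2$ lie on different strands, so the fraction $p/q$ has $p$ odd. A power of $\sigma_1$ makes $|q|<|p|/2$. If then $q\ne0$, a power of $\sigma_2^2$ makes $|p|\le|q|$. Repeating these steps reaches $q=0$. Thus the tangle is obtained from $T_\infty$ by a word in $\sigma_1^{\pm1}$ and $\sigma_2^{\pm2}$.

Choose such a word with the fewest letters $\sigma_2^{\pm2}$. Let $T$ be the front obtained by drawing the letters
\[
\sigma_1,\quad\sigma_1^{-1},\quad\sigma_2^2,\quad\sigma_2^{-2}
\qquad\text{as}\qquad
\sigma_1,\quad Z_1,\quad\sigma_2\sigma_2,\quad Z_2Z_2 .
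\]
The two cusps of $Z_j$ are both downward if position $j$ on its left has direction $+$, and both upward otherwise. So the four fronts contribute $1$, $-1$, $-2$ and $0$ to $\slk$, respectively.

For a Legendrian tangle $U$ with this pattern, let $\langle U\rangle$ be $v^{-\slk(U)}$ times its class in the HOMFLY-PT skein module. Put
\[
\mathbf n=\langle T_\infty\rangle,\qquad \mathbf i=\langle T_\infty Z_1\rangle .
\]
Appending the four fronts acts on these normalized classes by operators $A$, $A^{-1}$, $B_+$ and $B_-$. Let $E$ be the operation of capping positions $2,3$ and then cupping them again. The skein relation gives
\[
A-A^{-1}=z,\qquad B_+=1-vzE,\qquad B_-=v^2+vzE .
\]
Since $E\mathbf n=\delta\mathbf n$ and $E\mathbf i=v\mathbf n$, we obtain
\begin{align*}
A\mathbf n&=z\mathbf n+\mathbf i, & B_+\mathbf n&=v^2\mathbf n, & B_-\mathbf n&=\mathbf n,\\
A\mathbf i&=\mathbf n, & B_+\mathbf i&=\mathbf i-v^2z\mathbf n, & B_-\mathbf i&=v^2\mathbf i+v^2z\mathbf n .
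\end{align*}
These formulas express $\langle T\rangle$ as $g\,\mathbf n+h\,\mathbf i$ with $g,h\in\Z[v,z]$. We claim that $(g,h)$ is nonzero at $v=0$.

At $v=0$, the operator $B_+$ kills $\mathbf n$ and fixes $\mathbf i$, while $B_-$ fixes $\mathbf n$ and kills $\mathbf i$. Moreover,
\[
A^k\mathbf n=F_{k+1}\mathbf n+F_k\mathbf i,\qquad A^k\mathbf i=F_k\mathbf n+F_{k-1}\mathbf i\qquad(k\in\Z),
\]
where $F_0=0$, $F_1=1$ and $F_{k+1}=zF_k+F_{k-1}$. The polynomial $F_k$ is nonzero for $k\neq0$. At the start of the word, and after each $\sigma_2^{-2}$, our vector is a multiple of $\mathbf n$. After each $\sigma_2^2$ it is a multiple of $\mathbf i$. So it can become zero only if the word begins with $\sigma_2^2$ or $\sigma_1^{-1}\sigma_2^{-2}$, or contains one of
\[
\sigma_2^{-2}\sigma_2^{2},\qquad \sigma_2^{2}\sigma_2^{-2},\qquad \sigma_2^{-2}\sigma_1^{-1}\sigma_2^{-2},\qquad \sigma_2^{2}\sigma_1\sigma_2^{2},
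\]
where adjacent powers of $\sigma_1$ have been combined. By (\ref{action}), the word $(\sigma_1\sigma_2^2)^2$ acts trivially on fractions, $T_\infty\sigma_2^2$ is isotopic to $T_\infty$, and $T_\infty\sigma_1^{-1}\sigma_2^{-2}$ is isotopic to $T_\infty\sigma_1$. In every case we could lower the number of letters $\sigma_2^{\pm2}$. This proves the claim.

Let $c_0$ consist of two nested right cusps. It contributes $0$ to $\slk$, and $\slk(T_\infty)=-2$. Closing with $c_0$ sends $\mathbf n$ to $v^2\delta^2$ and $\mathbf i$ to $v^3\delta$. These are polynomials in $v$ with constant terms $z^{-2}$ and $0$. Therefore $v^{-\slk}P$ is a polynomial in $v$ for each of the links $Tc_0$ and $T\sigma_1c_0$, with constant terms
\[
z^{-2}g|_{v=0}\qquad\text{and}\qquad z^{-2}(zg+h)|_{v=0},
\]
respectively. One of these is nonzero, so $c=c_0$ or $c=\sigma_1c_0$ works.

Finally, let $\tau$ be a rational tangle with pattern $(-,+,-,+)$. Then $\tau\sigma_2$ has pattern $(-,-,+,+)$. Choose $T_1$ and $c_1$ for it as above, and put $T=T_1Z_2$ and $c=\sigma_2c_1$. The tangle $T$ represents $\tau$. The inserted front $Z_2\sigma_2$ is smoothly trivial and contributes $1-1=0$ to $\slk$. Thus $Tc$ has the same link type and the same $\slk$ as $T_1c_1$.
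\end{proof}

\subsection{Monotonicity}\label{mono}

\begin{thm}\label{local}
Suppose that there is a ribbon concordance from a knot $J$ to a knot $K$ that is supported in a rational tangle. Then
\[
\TB(K)\le\TB(J),\qquad \SL(K)\le\SL(J),\qquad \alpha(J)\le\alpha(K),\qquad b(J)\le b(K).
\]
\end{thm}

\begin{proof}
Let $B$ be the supporting ball and let $\Lambda$ be any Legendrian representative of $K$. Apply Lemma \ref{standard}, carrying $J$ and the concordance along. Let $T'$ be the Legendrian tangle given by $K\cap B$, and let $\tau$ be the smooth rational tangle $J\cap B$.

The part of the concordance in $B\times[0,1]$ consists of two rectangles without local maxima. Each joins a strand of $\tau$ to the strand of $T'$ with the same endpoints. We can extend these rectangles by the product over any closure $c$. So for every Legendrian representative $T$ of $\tau$ we have
\begin{equation}\label{closed}
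Tc\le T'c .
\end{equation}

Take $T$ and $c$ from Lemma \ref{sltangle}. By (\ref{closed}) and Proposition \ref{MFW},
\[
\slk(T'c)\le e(Tc)=\slk(Tc),
\]
and hence $\slk(T')\le\slk(T)$. Substituting $T$ for $T'$ produces a Legendrian representative of $J$. By (\ref{change}) its self-linking number is at least $\slk(\Lambda)$. Thus $\SL(K)\le\SL(J)$.

Next take $T$ and $c$ from Lemma \ref{tbtangle}, and orient $Tc$ and $T'c$ correspondingly. By (\ref{closed}) and Theorem \ref{ruled}, we have $\tb(T')\le\tb(T)$ for the induced orientations of the tangles.

These orientations may differ from the ones induced by $K$ and $J$, but $\tb(T)-\tb(T')$ does not depend on the choice. Indeed, reversing one strand changes $\tb$ by $-2\ell$, where $\ell$ is the signed number of crossings between the two strands. The number $\ell$ is the same for $T$ and $T'$. To see this, apply (\ref{closed}) to a closure that puts the strands in different components, and compare linking numbers.

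Substituting $T$ for $T'$ now gives a representative of $J$ with $\tb\ge\tb(\Lambda)$. Thus $\TB(K)\le\TB(J)$.

The mirror image of the concordance is also supported in a rational tangle. The last two inequalities therefore follow from Theorem \ref{DPthm}.
\end{proof}

\begin{rmk}
The theorem applies to any composition of such concordances, with a different ball at each step. Lemma \ref{standard} has an analog for any number of strands. It is in Lemmas \ref{tbtangle} and \ref{sltangle} that we need exactly two, and we have no replacement for them in general.
\end{rmk}

\subsection{Counterexamples in the topological category}\label{counter}

Let $W_n^\pm(C)$ be the Whitehead double of a knot $C$ with framing $n$ and a positive or negative clasp. Let $U$ be the unknot. For $n\ge1$, the knot $W_n^+(U)$ is the twist knot with $2n+2$ crossings, and its braid index is $n+2$ \cite{Mu}. A companion with large $\TB$ makes the same twisting cheaper. The dependence of the invariants of a double on $\TB$ and $\alpha$ of its companion is known from \cite{Ru2,Nu}; we need only the following estimate.

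\begin{lem}\label{whitehead}
There is a constant $\kappa$ with the following property. Let $C$ be a knot with $\TB(C)\ge0$, and put $n=-\TB(\overline C)$, $J=W_n^+(U)$ and $K=W_n^+(C)$. Then
\[
2b(K)\le\alpha(K)\le2\alpha(C)+2\kappa,\qquad \alpha(J)\ge2b(J)=2\alpha(C)+2\,\TB(C)+4 .
\]
\end{lem}

\begin{proof}
By Theorem \ref{DPthm} we have $n=\alpha(C)+\TB(C)$. This gives the statement about $J$.

Take a representative of $C$ with maximal $\tb$. Its double has $\tb=0$ and framing $\TB(C)$. Insert $2\alpha(C)$ front crossings between the two copies. Each is negative, and the framing becomes $n$. Then insert a fixed front for the positive clasp. This shows that $\TB(K)\ge-2\alpha(C)-\kappa$, where $\kappa$ is chosen to bound the loss in $\tb$ from fixed fronts for the two clasps.

The mirror image of $K$ is $W_{-n}^-(\overline C)$, and $-n=\TB(\overline C)$. The same construction needs no extra crossings here, so $\TB(\overline K)\ge-\kappa$. Now apply Theorem \ref{DPthm}.
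\end{proof}

\begin{thm}\label{top}
For every $M>0$, there is a homotopy ribbon concordance from a twist knot $J$ to a knot $K$ with $\alpha(J)\ge\alpha(K)+M$ and $b(J)\ge b(K)+M$. There is also a knot $K$ that $1$-dominates a twist knot $J$ with $\alpha(J)\ge M\alpha(K)$ and $b(J)\ge Mb(K)$.
\end{thm}

\begin{proof}
The untwisted positive Whitehead double of the right-handed trefoil has Alexander polynomial $1$ and a Legendrian representative with $\tb=1$ \cite{Ru2}. Let $C$ be the connected sum of $k$ copies of it, so that $\TB(C)\ge2k-1$. For $J$ and $K$ as in Lemma \ref{whitehead}, both $\alpha(J)-\alpha(K)$ and $b(J)-b(K)$ tend to infinity with $k$.

By Freedman's theorem \cite{FQ}, the knot $C$ bounds a locally flat disk whose complement has fundamental group $\Z$. Removing a small ball gives a concordance from $U$ to $C$ whose exterior $Y$ also has fundamental group $\Z$. This concordance has a tubular neighborhood $S^1\times D^2\times[0,1]$ \cite{FQ}. Inserting the product of the $n$-twisted Whitehead pattern with $[0,1]$ gives a locally flat concordance from $J$ to $K$.

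The exterior of the new concordance is the union of $Y$ and the product of the pattern exterior with $[0,1]$, glued along a thickened torus. The group of $U$ maps isomorphically to $\pi_1(Y)$, and the group of $C$ maps onto it. By van Kampen's theorem, the group of $J$ maps isomorphically to the group of the new concordance, and the group of $K$ maps onto it. So the concordance is homotopy ribbon.

For the second statement take $C=T_{p,p+1}$, which has $\alpha(C)\le2p+1$ and $\TB(C)=p^2-p-1$. By Lemma \ref{whitehead}, both indices of $K$ grow at most linearly in $p$, while both indices of $J$ grow quadratically. There is a degree one map from the exterior of $C$ to the exterior of $U$ that is a homeomorphism on the boundary and preserves the meridian and the longitude. Extending it by the identity on the pattern exterior shows that $K$ $1$-dominates $J$.
\end{proof}

\begin{thebibliography}{BBRW}

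\bibitem[Ag]{Ag} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Commun. Amer. Math. Soc. 2 (2022).

\bibitem[AR]{AR} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem[BBRW]{BBRW} M. Boileau, S. Boyer, D. Rolfsen and S. Wang, \emph{One-domination of knots}, Illinois J. Math. 60 (2016).

\bibitem[CGL+]{CGL} C. Caprau, N. Gonz\'alez, C. R. S. Lee, A. Lowrance, R. Sazdanovi\'c and M. Zhang, \emph{On Khovanov homology and related invariants}, arXiv:2002.05247.

\bibitem[Co]{Co} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, Pergamon, 1970.

\bibitem[DP]{DP} I. Dynnikov and M. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013).

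\bibitem[El]{El} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[EH]{EH} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).

\bibitem[FW]{FW} J. Franks and R. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987).

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[FP]{FP} S. Friedl and M. Powell, \emph{Homotopy ribbon concordance and Alexander polynomials}, Arch. Math. 115 (2020).

\bibitem[Gi]{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem[Go]{Go} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. 257 (1981).

\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

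\bibitem[K\'al]{Kal} T. K\'alm\'an, \emph{Maximal Thurston--Bennequin number of $+$adequate links}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[Kan]{Kan} S. Kang, \emph{Link homology theories and ribbon concordances}, arXiv:1909.06969.

\bibitem[KR]{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem[LM]{LM} D. LaFountain and W. Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. 14 (2014).

\bibitem[LZ]{LZ} A. S. Levine and I. Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem[Mo]{Mo} H. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem[Mu]{Mu} K. Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem[Ng]{Ng} L. Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. 5 (2005).

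\bibitem[NR]{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013).

\bibitem[Nu]{Nu} I. Nutt, \emph{Arc index and the Kauffman polynomial}, J. Knot Theory Ramifications 6 (1997).

\bibitem[Ru1]{Ru1} L. Rudolph, \emph{A congruence between link polynomials}, Math. Proc. Cambridge Philos. Soc. 107 (1990).

\bibitem[Ru2]{Ru2} L. Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995).

\bibitem[Rut]{Rut} D. Rutherford, \emph{Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006).

\bibitem[Si]{Si} S. Sivek, \emph{The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant}, J. Symplectic Geom. 11 (2013).

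\bibitem[ST]{ST} M. Suzuki and A. Tran, \emph{On the braid index of a two-bridge knot}, preprint.

\bibitem[Wu]{Wu} H. Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Ze]{Ze} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. 190 (2019).

\end{thebibliography}

\end{document}
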